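\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sd}{\mathsf{s}}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Volume-law Page curves in interacting open quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An excited system weakly coupled to a cold bath has been argued to follow a Page curve: its entanglement with the bath should rise and then return almost to zero. For many-body systems the evidence comes from free models, hydrodynamics and numerics. Here we prove this behaviour for a class of interacting lattices, in any dimension, with Ohmic baths attached to their sites. We treat the exact Hamiltonian dynamics at a small coupling $\gamma$ that is independent of the number of sites $N$. For every initial state above an energy threshold, the entropy grows at least as $N\gamma t\ln(1+1/\gamma t)$. Its peak therefore obeys a volume law, with a coefficient that does not vanish as $\gamma\to0$. An upper bound matches this growth up to a constant over a wide range of early times. Under an operator inequality that excludes trapped excitations, the entropy density then falls and remains small for all later times. For XXZ-type models with repulsive interactions of any strength, half the energy of the fully excited state is such a threshold.
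\end{abstract}

\maketitle

\noindent\textit{Introduction.} If a black hole evaporates unitarily, the entropy of its radiation cannot keep growing as in Hawking's calculation \cite{hawking}. It must turn over and return to zero along the Page curve \cite{page}. Kehrein found such a curve without gravity, in a free-fermion chain that empties into a reservoir \cite{kehrein}. Glatthard then argued that it is generic for systems prepared in a pure state far from equilibrium and weakly coupled to a cold bath \cite{glatthard}. The argument is that relaxation generates entanglement, while the conjectured final state, the mean-force Gibbs state, is almost pure. It was illustrated with one oscillator and one spin.

Later work has used master equations \cite{glatthard2}, generalised hydrodynamics \cite{saha}, quantum trajectories \cite{ganguly} and simulations of interacting chains \cite{li,jha,ray}. To our knowledge, no Page curve of extensive height has been proved for a general class of interacting system-plus-bath Hamiltonians. The main difficulty is the rise. The argument of Ref.~\cite{glatthard} gives no lower bound on the intermediate entropy, and bounding it is posed as an open problem in Ref.~\cite{glatthard2}.

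Rigorous weak-coupling theory \cite{davies,deroeck,merkli} covers a fixed finite system, with an admissible coupling that depends on that system. Error bounds for many-body master equations in the thermodynamic limit \cite{shiraishi,ikeuchi} concern local observables. These do not bound the entropy of the whole system from below, since a pure state can look thermal in every small region.

Here we derive an entropy balance from the exact dynamics, with an error per site that is uniform in size and time. We then show that a sufficiently excited state of small entropy $S$ must produce entropy at a rate of at least order $\gamma N\ln(N/S)$. This gives the rising part of the curve. An energy balance gives the falling part, with no assumption of convergence to a steady state. The proofs are in the Supplemental Material.\\

\noindent\textit{Entanglement dynamics.} The system consists of $N$ sites of $\mathbb Z^D$, each with $d$ levels. Its Hamiltonian is $H_S=\sum_xh_x$, where the terms have bounded norm and range. We do not assume translation invariance. The total Hamiltonian is
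\begin{equation}\label{H}
H=H_S+H_B+\sqrt\gamma\sum\nolimits_aX_a\otimes B_a .
\end{equation}
Each $X_a$ is Hermitian, has norm at most one and acts on a single site $x$, which we write as $a\in x$. The number of couplings per site is bounded. The $B_a$ are linear fields of independent oscillator baths at temperature $T\in[0,1]$, in units with $\hbar=k_B=1$. Their correlation function is
\begin{equation}
\mathcal C(t)=\int\frac{d\omega}{2\pi}\,G(\omega)e^{-i\omega t},\quad G(\omega)=\frac{2J(\omega)}{1-e^{-\omega/T}},
\end{equation}
with an odd spectral density $J$. We assume that $J(\omega)>0$ for $\omega>0$, and that $G$ is Lipschitz with
\begin{equation}\label{bath}
G(\omega),\ |G'(\omega)|\le G_0/(1+|\omega|)
\end{equation}
for all $T\le1$. This includes the Lorentz--Drude density $J=\omega/(1+\omega^2/\Lambda^2)$ of Ref.~\cite{glatthard} and the Ohmic density with exponential cutoff. To check this, note that $\omega/(1-e^{-\omega/T})$ is at most $|\omega|+T$ and has slope between $0$ and $1$.

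The system starts in an arbitrary pure state, uncorrelated with the baths. Its exact reduced state is $\rho(t)$, with energy $E(t)=\tr H_S\rho(t)$ and entropy $S(t)=-\tr\rho(t)\ln\rho(t)$. At $T=0$ this is the system--bath entanglement entropy. The extreme eigenvalues of $H_S$ are $E_g$ and $E_{\max}$. We write $S_{\rm th}(E)$ for the largest entropy of a state with mean energy at most $E$.

Our hypotheses involve only $H_S$ and the $X_a$. Put $\ad O=[O,H_S]$ and $\re O=(O+O^\dagger)/2$. A family of \emph{transition operators} consists of a bounded number of operators per site, each of the form
\begin{equation}
Y_j=\sum\nolimits_{a\in x}p_{ja}(\ad)X_a ,
\end{equation}
where the $p_{ja}$ are complex polynomials with bounded degrees and coefficients.

We call $E_c$ a \emph{cooling threshold} if, for some such family and some $\kappa>0$,
\begin{equation}\label{cool}
\sum\nolimits_j\re\,(Y_j^\dagger\ad Y_j)\ge\kappa\,(H_S-E_c).
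\end{equation}
In words, above $E_c$ the available transitions lower the energy on average, so the system cannot be trapped there.

We call $E_n$ a \emph{noise threshold} if the same holds for the connected correlations. Precisely, for some family, possibly a different one, there must be Hermitian operators $Q_j$ with
\begin{equation}\label{noise}
\begin{gathered}
\re\big[\langle Y_j^\dagger\ad Y_j\rangle-\langle Y_j^\dagger\rangle\langle\ad Y_j\rangle\big]\ge\langle Q_j\rangle\ \text{ in all states},\\
\sum\nolimits_jQ_j\ge\kappa\,(H_S-E_n).
\end{gathered}
\end{equation}
Each $Q_j$ has bounded norm and acts within a bounded distance of the site of $Y_j$.

For Hermitian $Y_j$ the subtracted product is imaginary, so one can take $Q_j=\frac12[Y_j,[Y_j,H_S]]$. Condition \eqref{noise} then expresses population inversion: random local kicks lower the energy. For example, let $H_S$ be any finite-range sum of two-site Pauli products, with all three Pauli operators coupled to baths. Then $\sum_jQ_j=8H_S$, so the infinite-temperature energy is a noise threshold.

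Below, $c$ and $C$ are positive constants that may change from line to line. All constants may depend on $D,d,J,\kappa$, on the bounds just listed, and on $\varepsilon$ where it appears. They never depend on $N$, $\gamma$, $T$, $t$ or the initial state.

\begin{theorem}
For every $\varepsilon>0$ there are $\gamma_0,T_0,\theta>0$ such that the following holds for $\gamma\le\gamma_0$.

(i) At all times $|\dot E|\le C\gamma N$ and
\begin{equation}\label{upper}
S(t)\le CN\gamma(1+t)\ln(1/\gamma).
\end{equation}

(ii) Let $E_n$ be a noise threshold. At every time $t\ge\gamma^{-1/2}$ with $E(t)\ge E_n+\varepsilon N$,
\begin{equation}\label{lower}
S(t)\ge cN\gamma t\,\ln\Big(1+\frac1{\gamma t}\Big).
\end{equation}

(iii) Let $E_c$ be a cooling threshold and $T\le T_0$. For all $t\ge\theta/\gamma$ we have $E(t)\le E_c+\varepsilon N$, and hence
\begin{equation}
S(t)\le S_{\rm th}(E_c+\varepsilon N).
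\end{equation}

(iv) If there is a cooling threshold $E_c\le E_{\max}-\varepsilon N$, then there is a noise threshold $E_n\le E_{\max}-cN$.
\end{theorem}

Suppose $E(0)\ge E_n+2\varepsilon N$. By (i), the bound \eqref{lower} applies up to a time of order $1/\gamma$. For any fixed $\alpha>0$, the two bounds then determine the order of the entropy in the range $\gamma^{-1/2}\le t\le\gamma^{-1+\alpha}$:
\begin{equation}
S(t)\asymp N\gamma t\ln(1/\gamma).
\end{equation}
For $\gamma t\lesssim1$, the shape of \eqref{lower} is that of independent decaying spins in the Markovian limit \cite{glatthard2}. Above the threshold, no choice of interactions or initial entanglement can reduce this growth by more than a constant factor.

\begin{corollary}
Suppose that $E_g$ is a cooling threshold, and that $S_{\rm th}(E_g+\varepsilon N)/N\to0$ as $\varepsilon\to0$, uniformly in $N$. Then there are $e_*,u_*,\sd_*>0$ with the following property. For each $\eta>0$ there is a $\theta$ such that, for sufficiently small $\gamma$ and $T$, all $N$, and all pure initial states with $E(0)\ge E_{\max}-e_*N$,
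\begin{equation}\label{pagecurve}
S(0)=0,\quad S(u_*/\gamma)\ge\sd_*N,\quad\sup_{t\ge\theta/\gamma}S(t)\le\eta N .
\end{equation}
\end{corollary}

Indeed, $S_{\rm th}(E_{\max})=N\ln d$, so the second assumption makes $E_{\max}-E_g$ extensive. Part (iv) supplies a noise threshold, and (i)--(iii) give \eqref{pagecurve}. The same conclusion holds for any initial energy that exceeds a noise threshold by a fixed amount per site. Taking $\eta<\sd_*$ places the Page time between $c/[\gamma\ln(1/\gamma)]$ and $\theta/\gamma$.

The mechanism behind (ii) is monogamy of entanglement. If $S\ll N$, most small regions are almost unentangled with the purifying system. Condition \eqref{noise} says that their emission operators nevertheless fluctuate. An emission must then, with finite probability, take the state to eigenvectors whose weight is smaller by a power of $S/N$. Each such event contributes an entropy of order $\ln(N/S)$, and the events occur at a total rate of order $\gamma N$.\\

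\noindent\textit{Harmonic quantum Brownian motion.} The oscillator of Ref.~\cite{glatthard} shows why distance from equilibrium is not enough. Its Heisenberg equations are linear, so displacing the initial state only displaces the reduced state at later times. A coherent state of arbitrarily high energy therefore has exactly the same entropy curve as the local ground state, at any coupling and temperature.

The annihilation operator satisfies \eqref{cool} with $E_c=E_g$. However, the connected correlations of linear operators are the same in all coherent states, so there is no noise threshold. Part (iv) does not apply, because the spectrum has no top.\\

\noindent\textit{Spin-boson model.} Next take a single $d$-level impurity. Let $X_a^{[\nu]}$ be the part of $X_a$ that lowers the energy by $\nu$. We assume the golden-rule condition: the ground state is non-degenerate and spans the common kernel of the $X_a^{[\nu]}$ with $\nu>0$. The spin-boson model of Ref.~\cite{glatthard} satisfies it.

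By interpolation, each $X_a^{[\nu]}$ is a polynomial in $\ad$ applied to $X_a$. We use these operators, for $\nu>0$, as the $Y_j$. The positive operator $\sum_j\nu_jY_j^\dagger Y_j$ vanishes only on the ground state, which gives \eqref{cool} with $E_c=E_g$.

Each $Y_j$ is nilpotent. Its variance $\Var Y_j=\langle Y_j^\dagger Y_j\rangle-|\langle Y_j\rangle|^2$ can thus vanish only if $\langle Y_j^\dagger Y_j\rangle=0$. By compactness, for every $\eta>0$ there is a $c_\eta>0$ with $\Var Y_j\ge c_\eta(\langle Y_j^\dagger Y_j\rangle-\eta)$ in all states. Every $E_n>E_g$ is therefore a noise threshold, and every pure state other than the ground state yields a Page curve at sufficiently small $\gamma$ and $T$. For one impurity and a regular bath, this qualitative conclusion can also be drawn from Refs.~\cite{davies,deroeck}.

Our theorem extends it to interacting impurities. Place $N$ copies on a lattice and add $\lambda V$, where $V$ is any sum of finite-range terms with bounded norm per site. Keeping the same polynomials changes $Y_j$ and $\ad Y_j$ by $O(\lambda)$, and moves each threshold by $O(\lambda N)$. Now fix any positive initial energy density above the ground state. For all sufficiently small $\lambda$, every pure state with at least that energy density reaches an entropy $\sd_*N$, with $\sd_*$ independent of $\lambda$, $\gamma$ and $N$. At late times the excited fraction is $O(|\lambda|+\varepsilon)$, so subadditivity gives $S/N\le C\sqrt{|\lambda|+\varepsilon}$.\\

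\noindent\textit{Strongly interacting spins.} Finally consider
\begin{equation}\label{xxz}
H_S=\sum_{x,y}g_{xy}\sigma_x^+\sigma_y^-+\sum_{x<y}U_{xy}n_xn_y ,
\end{equation}
where $n_x=\sigma_x^+\sigma_x^-$. The Pauli operators $\sigma_x^1$ and $\sigma_x^2$ are each coupled to a bath. The coefficients are bounded and have finite range. We require $U_{xy}\ge0$ and $g\ge g_0>0$ as a Hermitian matrix, so that the empty state is a gapped ground state. The interactions can have any strength. The class includes XXZ models above their saturation field, with further-neighbour couplings and disorder, in any dimension.

With $Y_x=\sigma_x^-$, the left side of \eqref{cool} is the first sum in \eqref{xxz} plus twice the second. Hence $E_c=E_g=0$ is a cooling threshold.

For \eqref{noise}, take the Hermitian operators $\sigma_x^1$ and $\sigma_x^2$. The map $O\mapsto\frac12\sum_j[Y_j,[Y_j,O]]$ multiplies hopping terms by $4$. It sends $n_x$ to $4n_x-2$, and $n_xn_y$ to $4n_xn_y-2(n_x-n_y)^2$. Thus
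\begin{equation}
\sum\nolimits_jQ_j\ge4\big(H_S-\tfrac12E_\uparrow\big),
\end{equation}
where $E_\uparrow=\sum_xg_{xx}+\sum_{x<y}U_{xy}$ is the energy of the fully excited state. Starting from that state, the lower bound \eqref{lower} holds until half the energy, less $\varepsilon N$, has been radiated.

For this class we also prove an explicit bound on the falling part of the curve. For small $\gamma$ and all $t$,
\begin{equation}\label{tail}
\frac{S(t)}N\le C\Big(e^{-c\gamma t}+\sqrt T+\gamma^{1/(48D+32)}\Big).
\end{equation}

\noindent\textit{Conclusion.} We have proved the Page-curve scenario of Ref.~\cite{glatthard} for interacting lattices under conditions that can be checked without solving the dynamics. The peak is extensive, its density stays finite as the coupling goes to zero, and the subsequent fall is permanent. All bounds hold at fixed coupling for arbitrarily large systems.

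The results have limits. They do not show that the curve has a single maximum, and they locate the Page time only up to a logarithmic factor. The cooling condition is a hypothesis, which systems with metastable states can violate. Our baths also act throughout the volume. The case of a bath on the boundary alone, as in Refs.~\cite{kehrein,li,jha,ray}, remains open for interacting systems.

\onecolumngrid
\section*{Supplemental material}

We write $O(s)=e^{iH_Ss}Oe^{-iH_Ss}$ and measure distances in the maximum metric. The map $\E_Z$ is the normalised partial trace over the sites in $Z$, tensored with the identity on $Z$. We use the seminorm
\[
\|K\|_L=\max_x\|K-\E_xK\|,
\]
a version of the quantum Lipschitz constant of Ref.~\cite{dmtl}. Telescoping gives $\|K-\E_ZK\|\le|Z|\,\|K\|_L$. Also $\|H_S\|_L\le C$. The notation $O(\tau^{-\infty})$ means smaller than every power of $1/\tau$.

\subsection*{A. Gaussian baths and locality}

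We need baths with more general correlations than $\mathcal C$. Let $\Gamma(s,s')$ be a continuous positive semidefinite kernel on $[0,t]^2$, and suppose that $\mu(s)=\int_0^s|\Gamma(s,s')|ds'$ is at most $C$. Realise it by Fock fields in their vacuum, with $[b_a(s),b_{a'}^\dagger(s')]=\delta_{aa'}\Gamma(s,s')$. Let $U(s,s')$ be the propagator of $H_S+\sqrt\gamma\sum_aX_a(b_a(s)+b_a^\dagger(s))$. Its Dyson series converges on finite-particle vectors and gives vectors in the domain of every power of the number operator. This justifies the manipulations of fields below.

Let $\Psi(t)$ be the evolved vector, and let $\rho^\Gamma(t)$ be its reduced state. In the interaction picture, Wick's theorem gives
\begin{equation}\label{wick}
\rho^\Gamma(t)=\mathcal T\exp\Big\{-\gamma\sum_a\iint_{0<s'<s<t}\big(X_a^l(s)-X_a^r(s)\big)\big(\Gamma(s,s')X_a^l(s')-\overline{\Gamma(s,s')}X_a^r(s')\big)\Big\}\rho(0),
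\end{equation}
where $l$ and $r$ denote left and right multiplication. At fixed $N$ and $t$ the series converges absolutely for integrable $\Gamma$. Differentiating it term by term gives, for Hermitian system operators $K$,
\begin{equation}\label{variation}
\delta\tr K\rho^\Gamma(t)=-2\gamma\sum_a\re\iint_{0<s'<s<t}\delta\Gamma(s,s')\,\big\langle\Psi(t)\big|[K,\tilde X_a(s)]\tilde X_a(s')\big|\Psi(t)\big\rangle ,
\qquad \tilde X_a(s)=U(t,s)X_aU(t,s)^\dagger .
\end{equation}

The physical state $\rho(t)$ corresponds to $\Gamma(s,s')=\mathcal C(s-s')$. The Cauchy--Schwarz and Plancherel inequalities give Carlson's bound
\begin{equation}\label{carlson}
\|F\|_1^2\le C\|\hat F\|_2\|\hat F'\|_2 ,
\end{equation}
so \eqref{bath} implies $\|\mathcal C\|_1\le C$.

If $\int G=\infty$, as for the Lorentz--Drude density, the dynamics is defined by removing an additional smooth cutoff. By \eqref{carlson} the cut-off correlations converge in $L^1$, so the states \eqref{wick} converge. Our estimates use only \eqref{bath}, the relation $G(-\omega)=e^{-\omega/T}G(\omega)$, and a lower bound on $J$ on a fixed compact interval. They are therefore uniform in the cutoff, and we may assume that $\mathcal C$ is continuous.

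\emph{Locality.} Regard a site together with its baths as one enlarged site, and pass to the interaction picture of the on-site couplings. The $h_x$ become strongly continuous time-dependent interactions with unchanged norms and supports. The Lieb--Robinson bound holds for such interactions irrespective of the on-site dimension \cite{lr}. For a system operator $P$ supported on $Z$, it reads
\begin{equation}\label{LR}
\|[\tilde X_a(s),P]\|\le C\|P\|\,e^{v|t-s|-\operatorname{dist}(a,Z)},
\end{equation}
with $v$ independent of the baths. The same bound holds for the free evolution of any on-site operator of norm at most one.

Let $B_R$ be the ball of radius $R$ about the site of $a$. Up to a constant, $\E_{B_R}K=\sum_{n>R}(\E_{B_{n-1}}K-\E_{B_n}K)$. The $n$th term acts outside $B_{n-1}$ and has norm at most $Cn^{D-1}\|K\|_L$. Hence
\begin{equation}\label{LRK}
\|[\E_{B_R}K,\tilde X_a(s)]\|\le C\|K\|_L\sum_{n>R}n^{D-1}e^{v|t-s|-n},\qquad
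\|[K,\tilde X_a(s)]\|\le C\|K\|_L(1+|t-s|)^D .
\end{equation}
The second bound follows from the first with $R=\lceil v|t-s|\rceil$. Averaging the free version of \eqref{LR} over unitaries outside $B_R$ also gives $\|X_a(s)-\E_{B_R^c}X_a(s)\|\le Ce^{v|s|-R}$.

\emph{Short-time estimates.} Call $\Phi(u)$ a trajectory if it is obtained from the initial vector by forward evolution, with system operators of norm at most one inserted at earlier times. We have
\[
[b_a(u),U(s_2,s_1)]=-i\sqrt\gamma\int_{s_1}^{s_2}\Gamma(u,y)\,U(s_2,y)X_aU(y,s_1)\,dy .
\]
Commuting $b_a(u)$ through to the vacuum thus gives $\|b_a(u)\Phi(u)\|\le\sqrt\gamma\,\mu(u)$. For two trajectories and a system operator $O$, let $b_a$ act on the ket and $b_a^\dagger$ on the bra. This yields
\begin{equation}\label{born}
\Big|\frac d{du}\langle\Phi'|O|\Phi\rangle-\langle\Phi'|i[H_S,O]|\Phi\rangle\Big|\le2\gamma\mu(u)\sum_a\|[X_a,O]\| .
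\end{equation}

Now let $\Phi$ have no insertion after time $s$, and put $\Phi'(u)=U(u,s)X_a\Phi(s)$. The quantity $\|\Phi'(u)-X_a(s-u)\Phi(u)\|^2$ vanishes at $u=s$. Expand the square and apply \eqref{born} to $X_a(s-u)$ and $X_a(s-u)^2$. The commutators with $H_S$ cancel the explicit time dependence. By \eqref{LR}, the derivative is at most $C\gamma(1+u-s)^D$. Therefore
\begin{equation}\label{born2}
\big\|\big(\tilde X_a(s)-X_a(s-t)\big)\Phi(t)\big\|^2\le C\gamma(1+t-s)^{D+1}.
\end{equation}

\subsection*{B. Entropy and energy balance}

We construct a state close to $\rho(t)$ that almost obeys a Lindblad equation. Modifying the state to obtain Lindblad form is an idea of Nathan and Rudner \cite{nathan}. We do this by modifying the bath kernel, which keeps the state positive for every $N$. The windowed jump operators are those of Refs.~\cite{ckbg}. Our smoothing of the logarithm follows the approach to entropy continuity in Ref.~\cite{dt}.

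Fix a real, even Schwartz function $f$ with $\|f\|_2=1$ and Fourier transform supported in $[-1,1]$. Set
\[
\tau=\gamma^{-1/(6D+4)},\qquad f_\tau(s)=\tau^{-1/2}f(s/\tau),\qquad\varphi(s)=f_\tau(s+\tau^2),\qquad \ell=\ln(d^2/\gamma^2).
\]
Let $w=\max(G-G_0/\tau,0)$ and $W(s)=\int w(\omega)e^{-i\omega s}d\omega/2\pi$. By \eqref{carlson}, $\|W\|_1\le C$. For Hermitian $K$ define
\begin{equation}\label{La}
\mathcal L_aK=-2\re\iint_{s'<s}W(s-s')\varphi(s)\varphi(s')\,[K,X_a(s)]X_a(s').
\end{equation}

\begin{lemma}\label{aux}
For $t\ge2\tau^2$ there is a continuously differentiable family of full-rank states $\xi(t)$ with $\|\ln\xi\|_L\le\ell$ such that, for every fixed Hermitian $K$,
\begin{gather}
|\tr K(\xi-\rho)|\le CN\gamma^{3/5}\|K\|_L,\qquad|S(\xi)-S(\rho)|\le CN\gamma^{3/5}\ell,\label{close}\\
\Big|\tr K\dot\xi-\tr\xi\Big(i[H_S,K]+\gamma\sum\nolimits_a\mathcal L_aK\Big)\Big|\le CN\gamma\,\tau^{-1/4}\|K\|_L .\label{master}
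\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: the kernel.} Let $G_r=G-w*|\hat f_\tau|^2/2\pi$, and let $\mathcal C_r$ be the corresponding correlation function. For $|\omega-\omega'|\le1/\tau$ we have $0\le G(\omega)-w(\omega')\le2G_0/\tau$. Hence $0\le G_r\le\min(G,2G_0/\tau)$, which gives $\|G_r\|_2^2\le C/\tau$. Also $\|G_r'\|_2\le2\|G'\|_2$. By \eqref{carlson}, $\|\mathcal C_r\|_1\le C\tau^{-1/4}$. Define
\begin{equation}
\Gamma_t(s,s')=\mathcal C_r(s-s')+W(s-s')\int_{-\infty}^{t-\tau^2}f_\tau(s-y)f_\tau(s'-y)\,dy,\qquad\tilde\rho(t)=\rho^{\Gamma_t}(t).
\end{equation}
Sums and products of positive semidefinite kernels are positive semidefinite, so $\tilde\rho(t)$ is a state. Moreover $|\Gamma_t|\le|\mathcal C_r|+|W|$, so $\mu\le C$.

If the integral ran to $+\infty$, the kernel would equal $\mathcal C(s-s')$. Thus $|\Gamma_t-\mathcal C|\le|W(s-s')|$. For $t-s>2\tau^2$ there is an additional factor $C_n[\tau/(t-s)]^n$, for any $n$. Interpolate linearly between the two kernels, and use \eqref{variation} and \eqref{LRK}. This gives
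\begin{equation}\label{close0}
|\tr K(\tilde\rho-\rho)|\le CN\gamma\tau^{2D+2}\|K\|_L\le CN\gamma^{3/5}\|K\|_L .
\end{equation}

\emph{Step 2: the equation for $\tilde\rho$.} Take $\|K\|_L\le1$. The state $\tilde\rho(t)$ depends on $t$ through the final time and through the kernel. At the final time, $\mu(t)\le\|\mathcal C_r\|_1+O(\tau^{-\infty})$. By \eqref{born}, the first dependence therefore contributes $\tr\tilde\rho\,i[H_S,K]+O(N\gamma\tau^{-1/4})$ to the derivative of $\tr K\tilde\rho$. The second contributes \eqref{variation} with
\[
\delta\Gamma=\partial_t\Gamma_t=W(s-s')\varphi(s-t)\varphi(s'-t).
\]
The $L^1$ norm of this kernel is at most $\|W\|_1$. By \eqref{LRK} and the decay of $f$, restricting $s$ and $s'$ to $[t-2\tau^2,t]$ changes each integral by $O(\tau^{-\infty})$. The same holds for the corresponding restriction in \eqref{La}.

Let $B$ be the ball of radius $\lceil(2v+1)\tau^2\rceil$ about the site of $a$. By \eqref{LRK}, we can replace $K$ by $K-\E_BK$ in both expressions at a further cost $O(\tau^{-\infty})$. The new operator has norm at most $C\tau^{2D}$. Apply \eqref{born2} to the trajectories ending in $\Psi(t)$ and $\tilde X_a(s')\Psi(t)$. This replaces $\tilde X_a(s)$ and $\tilde X_a(s')$ by $X_a(s-t)$ and $X_a(s'-t)$, with error at most $C\tau^{2D}\sqrt\gamma\,\tau^{D+1}=C/\tau$. We obtain \eqref{master} for $\tilde\rho$.

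\emph{Step 3: smoothing.} Let $\mathcal D=\prod_x[(1-\gamma^2)\,\mathrm{id}+\gamma^2\E_x]$ and $\xi=\mathcal D\tilde\rho$. The channel $\mathcal D$ is self-adjoint and does not increase $\|\cdot\|_L$. It satisfies $\|\mathcal DK-K\|\le N\gamma^2\|K\|_L$.

Each $\E_x$ is an average of $d^2$ unitary conjugations, one of them trivial. Hence any state $\chi$ satisfies $\gamma^2\,\E_x\mathcal D\chi\le\mathcal D\chi\le d^2\,\E_x\mathcal D\chi$. Operator monotonicity of the logarithm gives the first of the bounds
\begin{equation}\label{smooth}
\|\ln\mathcal D\chi\|_L\le\ell,\qquad0\le S(\mathcal D\chi)-S(\chi)\le CN\gamma^2\ell .
\end{equation}
The second holds because $\mathcal D$ is a mixture of unitaries with mixing entropy at most $CN\gamma^2\ell$. Positivity of relative entropy gives $S(\mathcal D\rho)-S(\mathcal D\tilde\rho)\le-\tr(\rho-\tilde\rho)\,\mathcal D(\ln\mathcal D\tilde\rho)$, and likewise with $\rho$ and $\tilde\rho$ exchanged. With \eqref{close0}, this proves \eqref{close}.

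It remains to move $\mathcal D$ through the generator. Let $\mathcal S$ be a superoperator that acts only on $Z$ and annihilates operators that are trivial on $Z$. In $(\mathcal{SD}-\mathcal{DS})K$ we may replace $K$ by $K-\E_ZK$, and only the factors of $\mathcal D$ on $Z$ fail to commute with $\mathcal S$. Therefore
\begin{equation}\label{commute}
\|(\mathcal{SD}-\mathcal{DS})K\|\le4\gamma^2|Z|^2\|\mathcal S\|\,\|K\|_L .
\end{equation}
This applies to each map $i[h_x,\cdot\,]$. It also applies to $\mathcal L_a$ once we restrict the times to $[-2\tau^2,0]$ and replace $X_a(s)$ by $\E_{B^c}X_a(s)$. By Sec.~A, these changes alter $\mathcal L_aK$ by $O(\tau^{-\infty})\|K\|_L$. The total error from \eqref{commute} is at most $CN(\gamma^2+\gamma^3\tau^{4D})\|K\|_L$, which is absorbed in \eqref{master}.
\end{proof}

For a real Schwartz window $\phi$ with $\|\phi\|_2=1$, define
\[
O_\omega^\phi=(2\pi)^{-1/2}\int\phi(s)e^{i\omega s}O(s)\,ds .
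\]
By a \emph{form} we mean a positive semidefinite sesquilinear form $(\cdot,\cdot)$ on system operators with $|O|^2:=(O,O)\le\|O\|^2$. For any form, Plancherel's theorem and an integration by parts give
\begin{equation}\label{planch}
\int(O_\omega^\phi,P_\omega^\phi)\,d\omega=\int\phi(s)^2\,(O(s),P(s))\,ds,\qquad
\int\big|(\ad O)_\omega^\phi-\omega O_\omega^\phi\big|^2d\omega\le\|\phi'\|_2^2\,\|O\|^2 .
\end{equation}

Put $A_{a\omega}=(X_a)_\omega^\varphi$. Expanding \eqref{La} gives
\[
\mathcal L_aK=\int w(\omega)\Big(A_{a\omega}^\dagger KA_{a\omega}-\tfrac12\{A_{a\omega}^\dagger A_{a\omega},K\}\Big)d\omega+i[H_a,K],
\]
where $iH_a$ is the anti-Hermitian part of $\iint_{s'<s}W(s-s')\varphi(s)\varphi(s')X_a(s)X_a(s')$. Commuting with $H_S$ generates a common shift of $s$ and $s'$, which can be moved onto the windows. Hence $\|[H_S,H_a]\|\le C\|W\|_1\|\varphi'\|_2\le C/\tau$.

Write $\mathcal E=\tr H_S\xi$. Take $K=H_S$ in \eqref{master} and use \eqref{planch}. For $\omega<0$ we have $|\omega|w(\omega)\le G_0|\omega|e^{-|\omega|/T}\le G_0T$. This gives the energy balance
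\begin{equation}\label{energy}
\dot{\mathcal E}\le-\gamma\sum_a\int_0^\infty\omega\,w(\omega)\tr\big(\xi A_{a\omega}^\dagger A_{a\omega}\big)\,d\omega+CN\gamma\,(T+\tau^{-1/4}).
\end{equation}

Next take $K=-\ln\xi$ at the given instant, so that $\dot S(\xi)=\tr K\dot\xi$. Both commutator terms have zero expectation. In the eigenbasis of $\xi$, with eigenvalues $p_i$, a jump operator $A$ contributes $\sum_{ij}p_j|A_{ij}|^2\ln(p_j/p_i)$. For $k\ge0$ define the form with
\[
|A|_k^2=\sum_{p_j>e^kp_i}p_j|A_{ij}|^2 .
\]
The terms in this sum contribute at least $k|A|_k^2$. For the others we use $p_j\ln(p_j/p_i)\ge-p_i$, so they contribute at least $-\tr\xi AA^\dagger$. Finally, $\int\tr\xi A_{a\omega}A_{a\omega}^\dagger\,d\omega\le1$ and $\tau^{-1/4}\ell\le C$. Thus, for every $k\ge0$,
\begin{equation}\label{entropy}
\dot S(\xi)\ge\gamma k\sum_a\int w(\omega)\,|A_{a\omega}|_k^2\,d\omega-CN\gamma .
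\end{equation}

\subsection*{C. A sum rule}

The left side of \eqref{cool} is an energy gradient of the kind used to study local minima in Ref.~\cite{chpz}. The next lemma converts such a gradient into weight at frequencies that a cold bath can absorb.

\begin{lemma}\label{sum}
Fix a family of transition operators. For every $\eta>0$ there are an interval $I=[\omega_0,\Omega]\subset(0,\infty)$ and a constant $M$ with the following property. For every member $Y$ at a site $x$, every form, and every window with $\|\phi'\|_2\le1/M$,
\[
\int\phi(s)^2\re\big(Y(s),\ad Y(s)\big)\,ds\le\eta+M\sum_{a\in x}\int_I\big|(X_a)_\omega^\phi\big|^2d\omega .
\]
\end{lemma}

\begin{proof}
By \eqref{planch}, the left side equals $\int\omega|Y_\omega^\phi|^2d\omega+O(\|\phi'\|_2)$, and $\int(1+\omega^2)|Y_\omega^\phi|^2d\omega\le C$. Frequencies below $\omega_0$ contribute at most $C\omega_0$, and those above $\Omega$ at most $C/\Omega$. Choose $I$ so that these add up to at most $\eta/2$.

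Iterating the second relation in \eqref{planch} shows that $Y_\omega^\phi=\sum_{a\in x}p_a(\omega)(X_a)_\omega^\phi$ on $I$, up to an error of $L^2(I)$ norm at most $C_\Omega\|\phi'\|_2$. The polynomials $p_a$ are bounded on $I$. The claim follows for large $M$.
\end{proof}

\subsection*{D. Entropy production in states of low entropy}

The first part of the next proof is the measure-and-condition argument of Brand\~ao and Harrow \cite{bh}.

\begin{lemma}\label{monogamy}
Let $\xi$ be a full-rank state and $R$ an integer radius. For each site $x$, the marginal of $\xi$ on the ball $B_x$ of radius $R$ has a decomposition $\sum_z\pi_z\xi_z$ into states such that
\[
\sum_z\pi_z\Var_{\xi_z}L\le|L|_k^2+Ce^k\|L\|^2\Delta_x
\]
for all $L$ supported on $B_x$ and all $k\ge0$. The numbers $\Delta_x\ge0$ satisfy $\sum_x\Delta_x\le C_R\sqrt{NS(\xi)}$.
\end{lemma}

\begin{proof}
Purify $\xi$ with a system $F$. Split the sites into $(2R+1)^D$ classes such that the balls in each class are disjoint. Within one class, measure the balls in turn with fixed informationally complete measurements, obtaining outcomes $z_1,z_2,\dots$. The chain rule and Holevo's bound give $\sum_iI(z_i:F|z_{<i})\le S(F)=S(\xi)$.

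For the $i$th ball $B_x$, let $z=z_{<i}$ have probability $\pi_z$. Let $\xi_z^{BF}$ be the conditional state of $B_xF$, with marginals $\xi_z$ and $\xi_z^F$. Put
\[
\Delta_x=\sum_z\pi_z\|\xi_z^{BF}-\xi_z\otimes\xi_z^F\|_1 .
\]
The measurement map has a linear left inverse whose completely bounded trace norm is at most $C_R$. Pinsker's inequality therefore gives $\Delta_x\le C_R\sqrt{2I(z_i:F|z_{<i})}$. Summing with the Cauchy--Schwarz inequality bounds $\sum_x\Delta_x$. By construction, the state of $B_xF$ is within $\Delta_x$ of $\sum_z\pi_z\xi_z\otimes\xi_z^F$ in trace norm.

Next we approximate the action of $L$ by an operator on $F$. Represent the purification by the matrix $\xi^{1/2}$, so that operators on $F$ act by right multiplication. Fix a smooth function $0\le\vartheta\le1$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. With $k_{ij}=\ln(p_j/p_i)$, define $L'_{ij}=L_{ij}\,e^{k_{ij}/2}\,\vartheta(k_{ij}-k)$. Then
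\begin{equation}\label{mirror}
\|L\xi^{1/2}-\xi^{1/2}L'\|_2^2=\sum_{ij}p_j|L_{ij}|^2\big(1-\vartheta(k_{ij}-k)\big)^2\le|L|_k^2 .
\end{equation}
The function $e^{y/2}\vartheta(y)$ is Schwartz, so it equals $\int\beta(u)e^{iyu}du$ for some integrable $\beta$. Hence
\[
L'=e^{k/2}\int\beta(u)e^{-iku}\,\xi^{-iu}L\xi^{iu}\,du,\qquad\|L'\|\le Ce^{k/2}\|L\| .
\]

Let $L_F$ denote right multiplication by $L'$. The left side of \eqref{mirror} is the expectation of $(L-L_F)^\dagger(L-L_F)$, an operator on $B_xF$ of norm at most $Ce^k\|L\|^2$. In a product state its expectation is $\Var L+\Var L_F+|\langle L\rangle-\langle L_F\rangle|^2\ge\Var L$. Comparing with the separable state above proves the lemma.
\end{proof}

\begin{lemma}\label{production}
Let $E_n$ be a noise threshold and $\varepsilon>0$. There are $c>0$ and $\sd_0\in(0,1)$ such that the following holds for small $\gamma$. At any time $t\ge2\tau^2$ with $\mathcal E\ge E_n+\varepsilon N$ and $\sd:=S(\xi)/N\le\sd_0$,
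\[
\dot\sd\ge c\gamma\ln(1/\sd).
\]
\end{lemma}

\begin{proof}
Let $m$ bound the number of $Y_j$ per site. Put $\eta=\kappa\varepsilon/4m$, and take $I$ and $M$ from Lemma~\ref{sum}. Fix a window $\phi=f_{\tau_1}$ with $\|\phi'\|_2\le1/M$ and $1/\tau_1\le\omega_0/2$. Its length $\tau_1$ does not depend on $\gamma$. Set
\[
L_{a\omega}=(X_a)_\omega^\phi,\qquad\bar Q_j=\int\phi(s)^2Q_j(s)\,ds,\qquad k=\tfrac14\ln(1/\sd).
\]

\emph{Step 1: a bound for the fixed window.} By the Lieb--Robinson bound, for any $\zeta\in(0,1)$ there is a radius $R$ such that each $\bar Q_j$ and $L_{a\omega}$ is within $\zeta$, in norm, of an operator on the ball $B_x$ about its site. Use the decomposition of Lemma~\ref{monogamy}, and extend each $\xi_z$ by the maximally mixed state outside $B_x$. The covariance in $\xi_z$ is a form. For $Y_j$ at site $x$ we then have
\begin{align*}
\tr\xi\bar Q_j&\le\sum_z\pi_z\tr\xi_z\bar Q_j+2\zeta\\
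&\le\eta+2\zeta+M\sum_{a\in x}\int_I\sum_z\pi_z\Var_{\xi_z}L_{a\omega}\,d\omega\\
&\le\eta+M\sum_{a\in x}\int_I|L_{a\omega}|_k^2\,d\omega+C_1\big(\zeta+e^k\Delta_x\big).
\end{align*}
The second line uses Lemma~\ref{sum} and the first inequality in \eqref{noise}, applied to the time translates of $\xi_z$. The third uses Lemma~\ref{monogamy}. Since $\|L_{a\omega}\|\le\|\phi\|_1$, the constant $C_1$ is independent of $\zeta$ and $R$.

Choose $\zeta$ with $C_1\zeta\le\eta$, which fixes $R$. Since $e^k\sum_x\Delta_x\le C_R\,\sd^{1/4}N$, we can then choose $\sd_0$ so that $C_1e^k\sum_x\Delta_x\le\eta N$. The second inequality in \eqref{noise} is preserved by time averaging, so $\sum_j\tr\xi\bar Q_j\ge\kappa\varepsilon N=4m\eta N$. Summing over $j$ gives
\begin{equation}\label{static}
\sum_a\int_I|L_{a\omega}|_k^2\,d\omega\ge\eta N/M .
\end{equation}
This argument used only the energy and entropy of $\xi$. It applies equally to $e^{-iH_Su}\xi e^{iH_Su}$. Hence \eqref{static} also holds with $L_{a\omega}(u)$ in place of $L_{a\omega}$, for every $u$.

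\emph{Step 2: passing to the window $\varphi$.} We have
\[
\varphi(u)L_{a\omega}(u)=\frac{e^{-i\omega u}}{\sqrt{2\pi}}\int\phi(s-u)\,e^{i\omega s}\varphi(s)X_a(s)\,ds+r(u),
\]
where $(\int\|r(u)\|^2du)^{1/2}\le\|\varphi'\|_2\int|s\phi(s)|ds\le C/\tau$. The main term is a convolution, so Plancherel's theorem gives
\[
\int\varphi(u)^2|L_{a\omega}(u)|_k^2\,du\le2\int\frac{d\nu}{2\pi}\,|\hat\phi(\nu)|^2\,|A_{a,\omega+\nu}|_k^2+\frac C{\tau^2}.
\]
The probability density $|\hat\phi|^2/2\pi$ is supported in $|\nu|\le\omega_0/2$. Integrate over $\omega\in I$, sum over $a$, and use \eqref{static}. For small $\gamma$ we obtain
\[
\sum_a\int_{I'}|A_{a\omega}|_k^2\,d\omega\ge\frac{\eta N}{4M},\qquad I'=[\omega_0/2,\ \Omega+\omega_0/2].
\]
On $I'$ we have $w\ge2J-G_0/\tau\ge c$. Equation \eqref{entropy} now gives $\dot\sd\ge\gamma[c\ln(1/\sd)-C]$. Decreasing $\sd_0$ absorbs the last term.
\end{proof}

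\subsection*{E. Proof of the theorem}

(i) Equation \eqref{born} with $O=H_S$ gives $|\dot E|\le C\gamma N$. Next apply it to $O=\mathcal DK$, with $K=-\ln\mathcal D\rho$ taken at the given instant. By \eqref{smooth}, $\sum_a\|[X_a,O]\|\le CN\ell$. Since $K$ commutes with $\mathcal D\rho$, Eq.~\eqref{commute} gives $|\tr\rho[H_S,O]|\le CN\gamma^2\ell$. Hence $|dS(\mathcal D\rho)/dt|\le CN\gamma\ell$. The initial state is pure, so \eqref{smooth} yields $S(t)\le CN\gamma(\gamma+t)\ell$.

(ii) By (i) and \eqref{close}, there is a constant $u_0>0$ such that $\mathcal E\ge E_n+\varepsilon N/2$ on $[t_1,t]$, where $t_1=\max(2\tau^2,\,t-u_0/\gamma)$. Put $u=\gamma(t-t_1)$. Since $\tau^2\le\gamma^{-1/5}$, we have $u\ge\min(\gamma t/2,u_0)$ for small $\gamma$.

Apply Lemma~\ref{production} with $\varepsilon/2$. On this interval $\sd$ increases whenever $\sd\le\sd_0$. So either $\sd(t)\ge\sd_0$, or $\sd$ is increasing and below $\sd_0$ throughout. In the second case, integration gives $\sd(t)\ge cu\ln[1/\sd(t)]$.

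If $u>1/2$, both cases bound $\sd(t)$ below by a constant. If $u\le1/2$ in the second case, then either $\sd(t)\ge\sqrt u\ge u\ln(1/u)$ or $\sd(t)\ge\frac c2u\ln(1/u)$. In all cases,
\[
\sd(t)\ge cu\ln(1+1/u).
\]
The function $u\ln(1+1/u)$ is increasing, concave and at most one. We may therefore replace $u$ by $\gamma t$ after changing $c$. For $t\ge\gamma^{-1/2}$ the result is at least $c\gamma^{1/2}$, which dominates the error $C\gamma^{3/5}\ell$ in \eqref{close}. This proves \eqref{lower}.

(iii) Let $m$ bound the number of $Y_j$ per site. Apply Lemma~\ref{sum} with $\eta=\kappa\varepsilon/4m$, the window $\varphi$ and the form $\tr\xi O^\dagger P$. Summing over $j$ and using \eqref{cool} gives
\[
\kappa(\mathcal E-E_c)\le\frac{\kappa\varepsilon N}4+mM\sum_a\int_I\tr\big(\xi A_{a\omega}^\dagger A_{a\omega}\big)\,d\omega .
\]
For small $\gamma$ we have $\omega w\ge c$ on $I$. Thus, for small $\gamma$ and $T$, Eq.~\eqref{energy} gives $\dot{\mathcal E}\le-c\gamma N$ whenever $\mathcal E\ge E_c+\varepsilon N/2$.

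Evaluating \eqref{cool} in a ground state shows that $E_c\ge E_g$, so $\mathcal E-E_c\le CN$. Therefore $\mathcal E$ falls to $E_c+\varepsilon N/2$ by a time $\theta/\gamma$ and never exceeds that value again. Equation \eqref{close} transfers the bound to $E(t)$.

(iv) Let $\mathcal GO=\sum_j(Y_jOY_j^\dagger-\frac12\{Y_jY_j^\dagger,O\})$, with the $Y_j$ of \eqref{cool}. The maps $e^{u\mathcal G}$ are unital and completely positive, so $e^{u\mathcal G}H_S\le E_{\max}$. Locality gives $\|\mathcal G^2H_S\|\le2C_2N$ for some constant $C_2>0$. By Taylor's theorem, for every $u>0$,
\[
\sum_j\re\,(Y_j\ad Y_j^\dagger)=-\mathcal GH_S\ge-\frac{E_{\max}-H_S}u-C_2uN .
\]
Write $Y_j=Y_{j1}+iY_{j2}$ with Hermitian $Y_{j1}$ and $Y_{j2}$. These are again transition operators, because $(\ad^nX_a)^\dagger=(-1)^n\ad^nX_a$. Add the last inequality to \eqref{cool} and choose $u=\kappa\varepsilon/2C_2$. The result is
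\[
\sum_j\sum_{i=1,2}[Y_{ji},[Y_{ji},H_S]]\ge\frac{\kappa\varepsilon N}2-\Big(\kappa+\frac1u\Big)(E_{\max}-H_S).
\]
This is \eqref{noise} for Hermitian transition operators, with $E_n=E_{\max}-\kappa\varepsilon N/[2(\kappa+1/u)]$. \qed

\subsection*{F. Proof of Eq.~\eqref{tail}}

Let $\hat N=\sum_xn_x$. It commutes with the Hamiltonian \eqref{xxz}, and $H_S\ge g_0\hat N$. The operator $\ad\sigma_x^-$ acts on a bounded neighbourhood of $x$ and annihilates states with no excitation there. Hence $\sum_x(\ad\sigma_x^-)^\dagger\ad\sigma_x^-\le C\hat N$.

Use the form $\tr\xi O^\dagger P$ and put $P(\omega)=\sum_x|(\sigma_x^-)_\omega^\varphi|^2$. Equation \eqref{planch}, together with \eqref{cool} for $\kappa=1$ and $E_c=0$, gives
\[
\int P\,d\omega\le\frac{\mathcal E}{g_0},\qquad\int\omega P\,d\omega\ge\mathcal E-\frac{CN}\tau,\qquad\int\omega^2P\,d\omega\le C\mathcal E+\frac{CN}{\tau^2}.
\]
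For a large constant $\Omega$ it follows that $\int_{g_0/4}^\Omega\omega P\,d\omega\ge\mathcal E/2-CN/\tau$.

Since $\sigma^-=(\sigma^1-i\sigma^2)/2$, we have $2P(\omega)\le\sum_a\tr\xi A_{a\omega}^\dagger A_{a\omega}$. Equation \eqref{energy} becomes
\[
\dot{\mathcal E}\le-c\gamma\mathcal E+CN\gamma\,(T+\tau^{-1/4}).
\]
Integrating and using \eqref{close} gives $E(t)/N\le C(e^{-c\gamma t}+T+\tau^{-1/4})$. For $t\le2\tau^2$ this bound holds trivially.

Finally, subadditivity and concavity bound $S/N$ by the binary entropy of $\langle\hat N\rangle/N$. That entropy is at most $2\sqrt{E/(g_0N)}$, and $\tau^{-1/8}=\gamma^{1/(48D+32)}$. This proves \eqref{tail}. \qed

\end{document}
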